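# Global Lipschitz well-posedness and sharp stability rates for Bayesian inverse problems with infinitely divisible priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosseini proved that posteriors arising from heavy-tailed and infinitely divisible priors are locally Lipschitz in the data, under moment conditions. For linear problems with Gaussian noise we prove *global* Lipschitz continuity for all of his $G_{p,q}$ priors, for his compound Poisson process prior with Gaussian jumps, and for every infinitely divisible prior with bounded jumps. For arbitrary infinitely divisible priors we determine the optimal growth of the Lipschitz constant on the data ball of radius $R$. It is $o(R)$ in general, $o(\sqrt{R\log R})$ for scalar data, and $O(\log R)$ for two-sided jumps. The logarithmic bound extends to a class of non-Gaussian likelihoods and nonlinear forward maps. These growth bounds need no moment conditions.

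## 1. Setting and previous results

Let $\mu$ be a prior on a measurable space, let $u\sim\mu$, and let the data be $y\in\mathbb R^m$. For a potential $\Phi$, measurable in $u$, the posterior is
$$\mu^y(du)=Z(y)^{-1}e^{-\Phi(u;y)}\mu(du),\qquad Z(y)=\int e^{-\Phi(u;y)}\mu(du).$$
We write $E_y$ for posterior expectation. The Hellinger distance is given by $d_H^2=\frac12\int(\sqrt{d\mu_1}-\sqrt{d\mu_2})^2$, and $d_H^2\le d_{TV}\le\sqrt2\,d_H$. For $0<R\le\infty$ put
$$\operatorname{Lip}(R)=\sup\Big\{\frac{d_H(\mu^y,\mu^{y'})}{|y-y'|}:\ y\ne y',\ |y|,|y'|\le R\Big\}.$$

Throughout, $X=Au\in\mathbb R^m$ is a measurable linear observation of $u$. If $\mu$ is infinitely divisible (ID), then so is $X$. The **Gaussian model** is $\Phi=\frac12|X-y|^2$; any positive definite noise covariance reduces to this by whitening. In this model $\Gamma(y)$ denotes the posterior covariance of $X$.

**Local results.** The main theorem of Hosseini [1, §4], which extends Stuart [2] and parallels Sullivan [3], gives $\operatorname{Lip}(R)<\infty$ for finite $R$ under an integrability condition. In the Gaussian model this condition is a second moment, or a first moment for total variation. The application to general ID priors also assumes a finite Lévy measure. The definition of well-posedness in [1] asks for uniform continuity over *all* data, but the estimates there are local.

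Latz [4] removes the moment conditions and obtains continuity without a rate. Sprungk [5] and Cvetković and Lie [6] give explicit perturbation bounds containing the factor $1/Z(y)$. Dolera and Mainini [7] reduce global Lipschitz continuity to uniform bounds on derivatives of the posterior density.

**Covariance bounds.** In the Gaussian model, the best general estimate I know comes from the empirical Bayes inequality (see Jiang and Zhang [8])
$$\|\Gamma(y)\|\le E_y|X-y|^2\le 2\log(1/Z(y)).\tag{1}$$
It is Jensen's inequality applied to $E_ye^{|X-y|^2/2}=1/Z(y)$. By Lemma 4 below it gives $\operatorname{Lip}(R)=O(R)$. The bound it provides always diverges, and it grows faster than $\sqrt R$ when $X$ has all exponential moments.

Uniform bounds on $\Gamma$ are known when $X$ is bounded, or has a density $e^{-V-H}$ with $V$ convex and $H$ Lipschitz; see Brigati and Pedrotti [9]. They also show that tail decay alone does not give such a bound.

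## 2. New results

The $G_{p,q}$ law has density proportional to $|x|^{q-1}e^{-|x|^p}$. Scale factors are absorbed into the vectors $a_k$ below. We consider two forms of $X$.

* **Series:** $X=\sum_k\xi_ka_k$ converges almost surely, the $\xi_k$ are independent copies of a scalar $\xi$, and $(a_k)$ is a bounded deterministic sequence in $\mathbb R^m$.
* **Poisson sum:** $X=\sum_j\xi_ja_j$, where the $a_j$ are the points of a Poisson process with finite, boundedly supported intensity $\sigma$ on $\mathbb R^m$. The $\xi_j$ are independent copies of $\xi$, independent of these points.

The product prior $\sum\gamma_k\xi_kx_k$ of [1] gives a series with $a_k=\gamma_kAx_k$. The jump prior $\sum\xi_j1_{[T_j,1]}$ of [1] gives a Poisson sum with $a_j=A1_{[T_j,1]}$.

**Theorem 1 (global stability).** In the Gaussian model:

(a) If $X$ is ID and its Lévy measure is supported in $\{|v|\le b\}$, then
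$$\operatorname{Lip}(\infty)\le C_m(1+b),$$
where $C_m$ depends only on $m$. The linear growth in $b$ is optimal.

(b) If $X$ is a series with $|a_k|\le b$ and $|\xi|\le1$, the same bound holds. If instead $\xi\sim G_{p,q}$ with $p>1$, it holds with a constant $C_{m,p,q}$.

(c) For all $p,q>0$, if $X$ is a series or a Poisson sum with $\xi\sim G_{p,q}$, then $\operatorname{Lip}(\infty)<\infty$. This remains true after adding an independent Gaussian vector to $X$.

The constant in (a) does not depend on the intensity or the directions of the jumps, and $X$ need not have a density. The constants in (b) are uniform over truncations of the series. Part (c) covers both deconvolution examples of [1].

Call a Lévy measure $\lambda$ **two-sided** if, for every vector $e$, $\lambda\{v\cdot e>0\}>0$ implies $\lambda\{v\cdot e<0\}>0$. Symmetric Lévy measures are two-sided.

**Theorem 2 (sharp growth).** In the Gaussian model, let $X$ be any ID vector, with Lévy measure $\lambda$. As $R\to\infty$:

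(a) $\operatorname{Lip}(R)=o(R)$.

(b) If $m=1$, then $\operatorname{Lip}(R)=o(\sqrt{R\log R})$.

(c) If $\lambda$ is two-sided, then $\operatorname{Lip}(R)=O(\log R)$.

All three rates are optimal, even among compound Poisson laws with all exponential moments. Precisely, let $\omega(R)>0$ tend to zero. For each case there are such a law and a sequence $R_k\to\infty$ with, respectively,
$$\operatorname{Lip}(R_k)\ge\omega(R_k)R_k,\qquad \operatorname{Lip}(R_k)\ge\omega(R_k)\sqrt{R_k\log R_k},\qquad \operatorname{Lip}(R_k)\ge\tfrac1{120}\log R_k.$$
The first example has $m=2$. The other two have $m=1$, and the third is two-sided.

By Lemma 4, the last example also shows that the uniform well-posedness defined in [1] fails for some ID priors satisfying the moment conditions imposed there.

For general potentials we use the following hypothesis.

**(H)** $\Phi$ is $C^1$ in $y$. There are a measurable map $G$ into $\mathbb R^m$ and constants $\beta>1$, $C_0\ge1$ such that, with $D=|G(u)-y|$,
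$$C_0^{-1}D^\beta-C_0\le\Phi\le C_0(1+D^\beta),\qquad |\nabla_y\Phi|\le C_0(1+D^{\beta-1}).$$

Examples are noise densities proportional to $e^{-|\eta|^\beta}$, finite mixtures of nondegenerate Gaussians, and Gaussian noise whose covariance depends on $u$ and is bounded above and below.

Say that $\xi$ has **log-Lipschitz tails** if, for some $x_0$, its law has a positive density with Lipschitz logarithm on each of $(x_0,\infty)$ and $(-\infty,-x_0)$.

**Theorem 3 (general potentials).** Under (H), the posterior exists and $\operatorname{Lip}(R)\le C(1+R)^{\beta-1}$ for every prior. Suppose in addition that $G(u)-\Psi(X)$ is bounded, where $\Psi$ is a bi-Lipschitz bijection of $\mathbb R^m$.

(a) If $X$ is ID and its Lévy measure charges every half-space $\{v\cdot e>0\}$, $e\neq0$, then $\operatorname{Lip}(R)\le C\log(2+R)$.

(b) Let $X=X_0+X_1$ with independent summands and $X_1$ arbitrary. Let $X_0$ be a series or Poisson sum in which $\xi$ has log-Lipschitz tails and the $a_k$, respectively $\operatorname{supp}\sigma$, span $\mathbb R^m$. Then $\operatorname{Lip}(\infty)<\infty$.

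Part (b) includes every nondegenerate symmetric $\alpha$-stable $X$ with $\alpha<2$: take $X_0$ to be the sum of its jumps of length greater than 1.

**Scope and credit.** The main new results are Theorems 1, 2 and 3(a). The first assertion of Theorem 3 is a routine extension of (1). Theorem 3(b) adapts the known mechanism of log-Lipschitz priors [9, 10]. We treat finite-dimensional data, with more structure than the abstract assumptions of [1]. Some structure is necessary, because those assumptions are preserved by locally Lipschitz reparametrizations of $y$.

The proofs use Cramér's exponential tilting, Fourier smoothing in the manner of Esseen [11], and Mecke's formula. We use two standard facts about ID laws [12]. The jumps in a set bounded away from zero form an independent compound Poisson summand. Also, $Ee^{\theta\cdot X}$ is finite and given by the Lévy–Khintchine formula whenever $\int_{|v|>1}e^{\theta\cdot v}\lambda(dv)<\infty$ [12, Thm. 25.17].

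## 3. Preliminaries

The first lemma is the usual relation between Hellinger distance and Fisher information; compare [7].

**Lemma 4.** Under (H), $0<Z(y)<\infty$ and
$$\operatorname{Lip}(R)^2=\tfrac18\sup_{|y|\le R}\|\operatorname{Cov}_y(\nabla_y\Phi)\|.$$
In the Gaussian model this covariance is $\Gamma(y)$. In that model, if $\operatorname{Lip}(\infty)=\infty$, then $\sup_{|y-y'|\le\delta}d_{TV}(\mu^y,\mu^{y'})=1$ for every $\delta>0$.

*Proof.* The function $e^{-\Phi/2}$ is positive, and both it and its $y$-gradient are uniformly bounded. So $0<Z<\infty$, and by dominated convergence $f_y=e^{-\Phi/2}/\sqrt{Z(y)}$ is a $C^1$ map into $L^2(\mu)$. Its derivative in direction $e$ is $-\frac12(\partial_e\Phi-E_y\partial_e\Phi)f_y$. Since $d_H=\|f_y-f_{y'}\|_2/\sqrt2$ and balls are convex, the formula follows.

In the Gaussian model, let $X'$ be an independent posterior copy of $X$. Then
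$$1-d_H^2(\mu^{y+t},\mu^{y-t})=\big(E_y\cosh(t\cdot(X-X'))\big)^{-1/2}\le(1+t\cdot\Gamma(y)t)^{-1/2}.$$
This proves the last claim. ∎

In the Gaussian model, differentiation gives
$$h(y):=\nabla\log Z(y)=E_yX-y,\qquad \Gamma(y)=I+\nabla^2\log Z(y).\tag{2}$$
We use two reductions in this model.

**(R1)** If $X$ lies in an affine subspace, the posterior depends only on the orthogonal projection of $y$ onto it. We may therefore work in that subspace.

**(R2)** Let $X=J+W$, with $W\sim N(x_0,S_0)$ independent of $J$. Put $S=I+S_0$, $J'=S^{-1/2}J$ and $y'=S^{-1/2}(y-x_0)$. Then $Z_X(y)$ is a constant multiple of $Z_{J'}(y')$. By (2), $\|\Gamma_X(y)\|\le1+\|\Gamma_{J'}(y')\|$. We may therefore remove Gaussian summands, at the cost of an invertible linear change of variables.

**Lemma 5.** Let $D\ge0$ and $\Phi$ be random variables with $C_0^{-1}D^\beta-C_0\le\Phi\le C_0(1+D^\beta)$. Put $F(\rho)=P(D\le\rho)$, and suppose that for some $L,r\ge0$,
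$$F(\rho)\le e^{L(1+\rho)}F(r)\qquad(\rho\ge0).\tag{3}$$
Then the probability measure $Q\propto e^{-\Phi}P$ satisfies
$$\big(E_QD^{2(\beta-1)}\big)^{1/2}\le C(1+L+r^{\beta-1}),\qquad C=C(C_0,\beta).$$

*Proof.* Put $c=1/(2C_0)$ and $\beta'=\beta/(\beta-1)$. Young's inequality gives $L\rho\le c\rho^\beta/2+CL^{\beta'}$. Hence
$$Ee^{cD^\beta-\Phi}\le e^{C_0}\int_0^\infty c\beta\rho^{\beta-1}e^{-c\rho^\beta}F(\rho)\,d\rho\le e^{C(1+L^{\beta'})}F(r).$$
Also $Ee^{-\Phi}\ge e^{-C_0(1+r^\beta)}F(r)$, and $F(r)>0$ by (3). Thus $E_Qe^{cD^\beta}\le e^T$ with $T=C(1+L^{\beta'}+r^\beta)$. By Markov's inequality, $Q(cD^\beta>T+s)\le e^{-s}$. Integrating this tail bounds the required norm by $CT^{1/\beta'}$. ∎

## 4. Proof of Theorem 3

Choose $r_0$ with $P(|G(u)|\le r_0)\ge\frac12$. Then (3) holds with $r=|y|+r_0$ and $L=\log2$. Lemmas 4 and 5 give the first assertion.

For (a) and (b) we prove that, for some $r$ independent of $z$,
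$$P(|X-z|\le\rho)\le e^{L(z)(1+\rho)}P(|X-z|\le r)\qquad(\rho\ge0),\tag{4}$$
where $L(z)=C\log(2+|z|)$ in (a) and $L(z)=C$ in (b).

This suffices. For $z=\Psi^{-1}(y)$ we have $|z|\le C(1+|y|)$ and
$$C^{-1}|X-z|-C\le D\le C|X-z|+C.$$
So (4) implies (3) with a fixed radius and $L=CL(z)$, and Lemmas 4 and 5 apply.

**Part (a).** There is $\gamma\in(0,1)$ such that the set $S=\{\gamma\le|v|\le1/\gamma\}$ satisfies
$$\lambda\{v\in S:v\cdot e\ge2\gamma\}\ge\gamma\qquad\text{for all unit vectors }e.$$
Indeed, for each $e$ some $\gamma$ works on a neighbourhood of $e$, and the sphere is compact.

Put $r=\gamma^{-3}$. Suppose $s=|x-z|\ge r$, and let $e=(z-x)/s$. Every $v\in S$ with $v\cdot e\ge2\gamma$ satisfies
$$|x+v-z|^2\le s^2-4\gamma s+\gamma^{-2}\le(s-\gamma)^2.\tag{5}$$

Let $N$ be the Poisson number of jumps of $X$ in $S$. The identity $nP(N=n)=\lambda(S)P(N=n-1)$ gives Mecke's formula
$$E[Nf(X)]=\int_SEf(X+v)\,\lambda(dv).$$
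Write $F(\rho)=P(|X-z|\le\rho)$. For $\rho\ge r$, this formula and (5) give
$$\gamma\,\big(F(\rho+\gamma)-F(\rho)\big)\le E[N;\,|X-z|\le\rho].$$
In particular $F(r)>0$, since otherwise $F$ would vanish identically.

By conditional Jensen, the right side is at most $F(\rho)\log(Ee^N/F(\rho))$. With $g=1+\log(1/F(r))$, we obtain $F(\rho+\gamma)\le CgF(\rho)$ for $\rho\ge r$. Therefore
$$F(\rho)\le(Cg)^{1+\rho/\gamma}F(r)\qquad(\rho\ge0).\tag{6}$$

Take $\rho=|z|+r_1$, where $P(|X|\le r_1)\ge\frac12$. Then (6) gives
$$g\le C(1+|z|)\log(Cg)\le C'(1+|z|)\sqrt g.$$
Hence $g\le C(1+|z|)^2$. Substituting this in (6) proves (4).

**Part (b).** Call a density $f$ *$L$-flat* if $f(x)\le e^{L(1+|x-x'|)}f(x')$ for all $x,x'$. Translates and mixtures of $L$-flat densities are $L$-flat. A vector with a flat density satisfies (4) with constant $L(z)$, as one sees by comparing $f$ with $f(z)$ on both balls. After enlarging $r$, so does any vector within a bounded distance of it.

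A scalar $\xi$ with log-Lipschitz tails is within a bounded distance of a variable with a flat density. To see this, enlarge $x_0$ so that $P(|\xi|\le x_0)>0$, and on that event resample $\xi$ uniformly in $[-x_0,x_0]$.

Now let $\zeta_1,\dots,\zeta_m$ be independent with log-Lipschitz tails, and let $a_1,\dots,a_m$ be a basis. It follows that $\sum_i\zeta_ia_i$ is within a bounded distance of a vector with a flat density. The constants depend only on the laws of the $\zeta_i$ and on bounds for the basis matrix and its inverse. It remains to express the law of $X$ as a mixture of translates of such sums, with uniform constants.

For a series, select a basis among the $a_k$, and condition on the other terms and on $X_1$.

For a Poisson sum, select a basis in $\operatorname{supp}\sigma$. Take disjoint balls $S_i$ around its vectors, so small that all matrices with $i$th column in $S_i$ have uniformly bounded inverses. The points in $S_i$ contribute
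$$\zeta_ia_{i1}+\sum_{2\le j\le N_i}\xi_{ij}a_{ij},\qquad \zeta_i=1_{\{N_i\ge1\}}\xi_{i1}.$$
Here $N_i$ is Poisson, and $(\xi_{ij})_j$ and $(a_{ij})_j$ are independent i.i.d. sequences. Condition on all $\max(N_i,1)$, all $a_{ij}$, all $\xi_{ij}$ with $j\ge2$, and the remaining summands of $X$. The $\zeta_i$ are then independent. Each has one of two fixed laws, both with log-Lipschitz tails. This is the required mixture. ∎

## 5. Proof of Theorem 1

### 5.1 A Fourier criterion

Suppose $K(\theta)=\log Ee^{\theta\cdot X}$ is finite for all $\theta$. Let $P^\theta=e^{\theta\cdot X-K(\theta)}P$. Under $P^\theta$, let $z_\theta$ and $\Sigma_\theta$ be the mean and covariance of $X$, and put
$$V_\theta(t)=t\cdot\Sigma_\theta t,\qquad \varphi_\theta(t)=E^\theta e^{it\cdot(X-z_\theta)}.$$

Every $y$ can be written uniquely as $y=\theta+z_\theta$, by minimizing the strongly convex function $K(\theta)+|\theta|^2/2-\theta\cdot y$. Expanding the square shows that
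$$\mu^y\propto e^{-|X-z_\theta|^2/2}P^\theta.\tag{7}$$

**Proposition 6.** Suppose the following hold uniformly in $\theta$, for some $\delta_0\in(0,1]$ and $C_1,c_1>0$.

(F1) $|\varphi_\theta(t)|\le C_1e^{-c_1\sqrt{V_\theta(t)}}$ for $|t|\le\delta_0$.

(F2) For each $T\ge1$ there is $\delta(T)\in(0,\delta_0]$ such that $\operatorname{Re}\varphi_\theta(t)\ge0$ whenever $|t|\le\delta(T)$ and $V_\theta(t)\le T$.

Then there are $C$ and $r$, depending only on $m$ and these data, such that
$$P^\theta(|X-z_\theta|\le\rho)\le C(1+\rho)^mP^\theta(|X-z_\theta|\le r)\qquad(\rho\ge0).\tag{8}$$
Consequently, if $X/b$ satisfies (F1) and (F2) for some $b\ge1$, then
$$\|\Gamma(y)\|\le E_y|X-z_\theta|^2\le Cb^2\qquad(y=\theta+z_\theta).\tag{9}$$

*Proof.* Let $g=g_0*g_0$, where $g_0\ge0$ is smooth, even and positive exactly on $\{|t|<\frac12\}$. Normalize so that $g\le1$. Then $g$ is supported in the unit ball and is bounded below on $\{|t|\le\frac12\}$. The function $w(x)=\int e^{it\cdot x}g(t)\,dt$ is nonnegative, rapidly decreasing, and bounded below on $\{|x|\le1\}$.

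For $0<\delta\le\delta_0$ put
$$W(x)=E^\theta w(\delta(X-x))=\delta^{-m}\int\varphi_\theta(t)e^{it\cdot(z_\theta-x)}g(t/\delta)\,dt.$$
Let $\Lambda=\Sigma_\theta+\delta^{-2}I$ and $Q=\delta^{-m}(\det\Lambda)^{-1/2}$. Substitute $v=\Lambda^{1/2}t$, so that
$$|v|^2=V_\theta(t)+|t|^2/\delta^2.$$
On the support of the integrand, $\sqrt{V_\theta(t)}\ge|v|-1$. By (F1),
$$\sup_xW(x)\le CQ.\tag{10}$$

Next we bound $W(z_\theta)$ from below. Take $\delta=\delta(T)$. On $\{|v|\le\frac12\}$ we have $|t|\le\delta/2$ and $\operatorname{Re}\varphi_\theta\ge1-V_\theta/2\ge\frac78$. On $\{|v|^2\le T\}$, the real part of the integrand is nonnegative by (F2). Hence
$$W(z_\theta)\ge Q\Big(c_m-C_1\int_{|v|^2>T}e^{-c_1(|v|-1)}dv\Big),$$
with $c_m>0$ depending only on $m$. Fix $T$, depending only on $m,C_1,c_1$, so that $W(z_\theta)\ge c_mQ/2$.

By (10), every ball of radius $1/\delta$ has $P^\theta$-probability at most $CQ$. Cover $\mathbb R^m$ by a lattice of such balls. The rapid decay of $w$ shows that the event $|X-z_\theta|>n/\delta$ contributes at most $CQ/n$ to $W(z_\theta)$. For a large fixed $n$ we therefore get
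$$P^\theta(|X-z_\theta|\le n/\delta)\ge cQ.$$
The same covering gives $P^\theta(|X-z_\theta|\le\rho)\le C(1+\rho)^mQ$. This proves (8).

If (8) holds for $X/b$, it holds for $X$ with $br$ in place of $r$. Apply Lemma 5 under $P^\theta$, with $D=|X-z_\theta|$ and $\Phi=D^2/2$. By (7), this gives (9). ∎

### 5.2 Parts (a) and (b)

Call $X$ **$b$-regular** if $K$ is finite and, for all $\theta$ and all $|t|\le1/b$,
$$\varphi_\theta(t)=\exp\big(-\tfrac12V_\theta(t)+\mathcal E\big),\qquad |\mathcal E|\le\tfrac14b|t|V_\theta(t).$$
This property persists when $b$ is increased, and it implies that $X/b$ is 1-regular.

A 1-regular vector satisfies (F1), because $|\varphi_\theta|\le e^{-V_\theta/4}\le e^{1-\sqrt{V_\theta}}$. It satisfies (F2) with $\delta(T)=1/T$. By Proposition 6 and Lemma 4,
$$X\text{ is }b\text{-regular}\quad\Longrightarrow\quad\operatorname{Lip}(\infty)\le C_m(1+b).\tag{11}$$

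For an ID vector with jumps bounded by $b$, the Lévy–Khintchine formula gives
$$\mathcal E=\int\Big(e^{it\cdot v}-1-it\cdot v+\tfrac12(t\cdot v)^2\Big)e^{\theta\cdot v}\lambda(dv),\qquad|\mathcal E|\le\tfrac16b|t|V_\theta(t).$$
This proves the bound in (a).

For optimality, take $X=bN$ with $N$ Poisson of mean 1, and $y=b/2$. The values $0$ and $b$ each have posterior probability at least $1/e$. So $\Gamma(y)\ge b^2/6$ and $\operatorname{Lip}(\infty)\ge b/7$.

For (b), note that tilting preserves independence, and that $V_\theta$ and $\mathcal E$ add over independent summands. So if $\xi$ is $b_0$-regular, every partial sum of the series is $b_0b$-regular. The bound (11) passes to the infinite sum, because $\Gamma(y)$ is continuous under weak convergence of the law of $X$: its defining integrands are bounded and continuous. It remains to prove that $\xi$ is regular.

If $|\xi|\le1$, each tilt has variance $v\le1$. Its centred characteristic function satisfies
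$$|\varphi(\tau)-1+v\tau^2/2|\le v|\tau|^3/3,\qquad|\varphi(\tau)-1|\le v\tau^2/2.$$
Since $|\log(1+z)-z|\le|z|^2$ for $|z|\le\frac12$, the variable $\xi$ is 4-regular. The next lemma treats the remaining case.

**Lemma 7.** Let $\xi\sim G_{p,q}$ with $p>1$, and put $p'=p/(p-1)$, $M(s)=Ee^{s\xi}$ and $k=\log M$. Then $\xi$ is $b_0$-regular for some $b_0\ge1$. Moreover, for real $s$,
$$0\le k(s)\le C(1+|s|^{p'}),\qquad k''(s)\ge c/(1+|s|).$$

*Proof.* We have $M(z)=c(I(z)+I(-z))$, where $I(z)=\int_0^\infty x^{q-1}e^{zx-x^p}dx$. Substitute $x=z^{1/(p-1)}w$ for $z>0$ and continue analytically. In the sector $|\arg z|\le\pi/(4p')$ this gives
$$I(z)=z^{q/(p-1)}\int_0^\infty w^{q-1}e^{\zeta(w-w^p)}dw,\qquad\zeta=z^{p'}.$$

The function $w-w^p$ has a unique, nondegenerate maximum, with value $\kappa>0$. Since $\operatorname{Re}\zeta\ge|\zeta|/\sqrt2$, Laplace's method shows that the integral equals $c\zeta^{-1/2}e^{\kappa\zeta}(1+o(1))$, uniformly in the sector. Also $|I(-z)|\le I(0)$ there. So for large $|z|$ in the sector, $M(z)\ne0$ and
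$$k(z)=\kappa z^{p'}+O(\log|z|).$$

Apply Cauchy's estimates to the error term on discs of radius proportional to $s$. As $s\to+\infty$,
$$k''(s)\sim\kappa p'(p'-1)s^{p'-2},\qquad\sup_{|\tau|\le1}|k'''(s+i\tau)|=O(s^{p'-3}).$$
Negative $s$ is handled by symmetry. On compact real intervals, $M$ and $k''$ are positive. Hence there is $\tau_0>0$ such that $k$ is analytic for $|\operatorname{Im}z|\le\tau_0$ and
$$|k'''(s+i\tau)|\le Ck''(s)\qquad(s\in\mathbb R,\ |\tau|\le\tau_0).$$
Taylor's formula gives regularity. The stated bounds follow from these asymptotics, from $p'>1$, and from $M\ge1$. ∎

### 5.3 Part (c)

By (R2) we may omit the Gaussian summand. If $p\le1$, then $\xi$ has log-Lipschitz tails, so (R1) and Theorem 3(b) apply. Series with $p>1$ are covered by part (b).

There remain Poisson sums with $p>1$, which include Gaussian jumps. Divide $X$ by a constant $b\ge1$ so that $|a|\le1$ on $\operatorname{supp}\sigma$. We verify (F1) and (F2) with $\delta_0=1/b_0$.

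Let $E^s$ denote expectation for $\xi$ tilted by $s$. There is a polynomial $\Pi\ge1$ such that, for all real $s$ and $|\tau|\le\delta_0$,
$$E^s\xi^2\le\Pi(s),\qquad E^s|\xi|^3\le\Pi(s)E^s\xi^2,\qquad E^s(1-\cos\tau\xi)\ge\tau^2/\Pi(s).\tag{12}$$
Indeed, Lemma 7 gives $E^se^{|\xi|}\le M(s+1)+M(s-1)\le e^{C(1+|s|^{p'})}$. By Markov's inequality the tilted moments therefore grow polynomially. The lower bounds needed in (12) follow from $E^s\xi^2\ge k''(s)$, from $E^s(1-\cos\tau\xi)\ge1-e^{-k''(s)\tau^2/4}$, and from the lower bound on $k''$.

Fix $\theta$ and $|t|\le\delta_0$. Write $s=\theta\cdot a$, $\tau=t\cdot a$ and $\Pi=\Pi(s)$. The compound Poisson formula gives
$$V:=V_\theta(t)=\int M(s)\,\tau^2E^s\xi^2\,\sigma(da),$$
$$H:=-\log|\varphi_\theta(t)|=\int M(s)\,E^s(1-\cos\tau\xi)\,\sigma(da)\le V/2.$$
Since $M(s)\ge ce^{|s|}\ge c'\Pi(s)^5$, (12) gives $H\ge c'\int\Pi^4\tau^2\,d\sigma$.

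The function $a\mapsto\Pi(\theta\cdot a)^2(t\cdot a)$ is a polynomial whose degree is bounded independently of $\theta$ and $t$. Polynomials of bounded degree, modulo equality $\sigma$-almost everywhere, form a finite-dimensional space. On it the $L^2(\sigma)$ and $L^\infty(\sigma)$ norms are equivalent. Consequently,
$$\Pi^2|\tau|\le C\sqrt H\qquad\sigma\text{-a.e.},\tag{13}$$
with $C$ independent of $\theta$ and $t$.

*Proof of (F1).* Where $\Pi|\tau|\le1$, Taylor's formula and (12) give $\tau^2E^s\xi^2\le3E^s(1-\cos\tau\xi)$. Where $\Pi|\tau|>1$, (13) gives $\Pi\le C\sqrt H$, and so
$$\tau^2E^s\xi^2\le\Pi^2E^s(1-\cos\tau\xi)\le CH\,E^s(1-\cos\tau\xi).$$
Integrating against $M(s)\sigma(da)$ gives $V\le3H+CH^2$. Thus $H\ge c\sqrt V-1$, which is (F1).

*Proof of (F2).* By (13), $(\Pi|\tau|)^2\le C|t|\sqrt V$. The phase of $\varphi_\theta(t)$ is $\int M(s)E^s(\sin\tau\xi-\tau\xi)\,\sigma(da)$. By (12), its absolute value is at most
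$$\tfrac16V\operatorname{ess\,sup}(\Pi|\tau|)\le C|t|^{1/2}V^{5/4}.$$
This is less than $\pi/2$ when $V\le T$ and $|t|$ is small in terms of $T$.

Proposition 6 now completes the proof of Theorem 1. ∎

## 6. The upper bounds in Theorem 2

By (R2), assume that $X$ has no Gaussian part.

**Part (c).** The vector $X$ lies in a translate of the span of $\operatorname{supp}\lambda$. In that span, a two-sided $\lambda$ charges every open half-space through the origin. Apply (R1) and Theorem 3(a).

**Part (a).** Let $\mathcal K$ be the closed convex cone generated by $\operatorname{supp}\lambda$. For $|y|\le R$, let $z$ be the projection of $y$ onto $\mathcal K$, and put $\theta=y-z$. Then $|z|,|\theta|\le R$, $\theta\cdot z=0$, and $\theta\cdot v\le0$ on $\mathcal K$.

For $x\le0$ we have $e^x-1-x\le\min(x^2,|x|)$. The Lévy–Khintchine formula and dominated convergence give, uniformly in $|y|\le R$,
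$$\log Ee^{\theta\cdot X}\le CR+\int_{|v|\le1}\min(R^2|v|^2,R|v|)\,\lambda(dv)=o(R^2).\tag{14}$$

Fix $\varepsilon\in(0,1)$. We claim that for large $R$, uniformly over $z\in\mathcal K$ with $|z|\le R$,
$$P(|X-z|\le\varepsilon R)\ge e^{-C_\varepsilon R\log R}.\tag{15}$$

Cover $\mathcal K\cap\{|x|\le1\}$ by finitely many balls of radius $\varepsilon/4$. Take their centres to be finite sums $\sum\alpha_iv_i$, with $\alpha_i>0$ and distinct nonzero $v_i\in\operatorname{supp}\lambda$. For each centre choose disjoint closed balls $S_i$ around the $v_i$, avoiding zero, of radius $\eta$ with $\eta\sum\alpha_i\le\varepsilon/4$.

Given $z$, use a centre within $\varepsilon/4$ of $z/R$. Require exactly $\lfloor\alpha_iR\rfloor$ jumps in each $S_i$, and require the independent remainder of $X$ to have norm at most $\varepsilon R/4$. This event has probability at least $e^{-C_\varepsilon R\log R}$. On it, $|X-z|\le3\varepsilon R/4+\sum|v_i|$. This proves (15).

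Finally, expanding the square gives
$$E_ye^{|X-z|^2/2}=\frac{Ee^{\theta\cdot X}}{Ee^{\theta\cdot(X-z)-|X-z|^2/2}}.$$
By Jensen's inequality, (14) and (15),
$$\tfrac12E_y|X-z|^2\le o(R^2)+(\varepsilon+\varepsilon^2/2)R^2+C_\varepsilon R\log R.$$
Since $\varepsilon$ is arbitrary, Lemma 4 proves (a).

**Part (b).** By part (c), Theorem 1(a) and reflection, we may assume that $\lambda$ is carried by $(0,\infty)$ and has unbounded support. Since $\Gamma$ is continuous, it suffices to consider $y\to\pm\infty$.

*The limit $y\to+\infty$.* Choose an arbitrarily large $B$ with $\lambda[B,B+1]>0$. Let $\bar v$ be the mean size of a jump in this interval, and put $n=\lfloor y/\bar v\rfloor$. There are exactly $n$ such jumps with probability $e^{-n\log n+O(n)}$.

Given this event, Chebyshev's inequality puts their sum within $\sqrt n$ of $n\bar v$ with probability at least $\frac34$. For large $y$, the independent remainder has absolute value at most $\sqrt y$ with probability at least $\frac12$. On these events $|X-y|\le3\sqrt y$. Hence
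$$\log(1/Z(y))\le(1+o(1))\,y\log y/B.$$
Since $B$ is arbitrarily large, (1) gives $\Gamma(y)=o(y\log y)$.

*The limit $y\to-\infty$.* Write $X=X_1+J$, where $J\ge0$ is the sum of the jumps larger than 1. Let $Z_1$, $m_1$ and $\Gamma_1$ be the normalizing constant, posterior mean and posterior variance for $X_1$. The variable $X_1$ is 1-regular. By (9), $m_1'=\Gamma_1$ is bounded, and $m_1(y)=z_\theta+O(1)$ when $y=\theta+z_\theta$.

The map $\theta\mapsto\theta+z_\theta$ is increasing, so $\theta\to-\infty$ as $y\to-\infty$. By (2), $(\log Z_1)'(y)=-\theta+O(1)\ge1$ for all $y$ below some $y_0$.

For such $y$, the posterior law of $J$ is proportional to $Z_1(y-j)P(J\in dj)$, and $Z_1(y-j)\le e^{-j}Z_1(y)$. Its normalizing constant is at least $P(J=0)Z_1(y)$, where $P(J=0)>0$. Thus $E_yJ^2\le C$. Conditioning on $J$ gives
$$\Gamma(y)=E_y\Gamma_1(y-J)+\operatorname{Var}_y\big(J+m_1(y-J)\big)\le C+CE_yJ^2\le C'.$$
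This proves (b). ∎

## 7. Sharpness in Theorem 2

We repeatedly add a very rare, very large jump, tuned so that one data point has two equally likely explanations. Call $X$ *simple* if it is compound Poisson with a finitely supported Lévy measure. Recall that $h=\nabla\log Z$ and $Z\le1$.

**Lemma 8.** Let $X$ be simple, and let $y\ne d$ satisfy $Z(y)\le Z(d)^2$. Add the atom $\varepsilon\delta_x$ to its Lévy measure, where $x=y-d$ and $\varepsilon=Z(y)/Z(d)$. Then $\varepsilon\le\sqrt{Z(y)}$, and the new posterior covariance satisfies
$$\|\Gamma_{\rm new}(y)\|\ge\tfrac16|h(y)-h(d)|^2.$$

*Proof.* The bound on $\varepsilon$ is immediate. The posterior weight of $n$ new jumps is proportional to $w_n=\varepsilon^nZ(y-nx)/n!$. We have $w_0=w_1=Z(y)$ and $\sum_{n\ge2}w_n\le\varepsilon^2\le Z(y)$. So $n=0$ and $n=1$ each have posterior probability at least $\frac13$.

By (2), the corresponding conditional means are $y+h(y)$ and $y+h(d)$. The law of total variance, in the direction of their difference, gives the claim. ∎

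**Iteration.** At stage $k$ we apply Lemma 8 to the current simple law, with $|d_k|\le|y_k|=R_k$ and $R_k\ge k$. In each case below, $R_k$ can be taken arbitrarily large.

A simple law has all exponential moments, so $Z(y)\le C_ne^{-n|y|}$ for every $n$. Since $|x_k|\le2R_k$, we can make $\varepsilon_ke^{k|x_k|}$ as small as we wish. We make it at most $2^{-k}$. The final Lévy measure is then finite and has all exponential moments, and the final law has them too.

The final law differs from the law after stage $k$ by at most $\sum_{j>k}\varepsilon_j$ in total variation. The matrix $\Gamma(y_k)$ depends continuously on the law in this distance. We can therefore choose the later $\varepsilon_j$ so small that $\|\Gamma(y_k)\|$ loses at most a factor of 2. By Lemmas 4 and 8, the final law satisfies
$$\operatorname{Lip}(R_k)\ge\tfrac1{10}|h(y_k)-h(d_k)|,\tag{16}$$
where $h$ belongs to the law just before stage $k$.

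It remains to choose $y$ and $d$ for the current law. In dimension one, $Z(y)\to0$ as $y\to+\infty$, so there are arbitrarily large $y$ with $h(y)\le0$. We always choose such a $y$.

**Case (a).** Start from $\lambda=\delta_{(0,1)}$ in $\mathbb R^2$. All atoms will have polar angle in $(0,\pi/2]$. Let $\alpha$ be the smallest current angle, and take
$$y=R\big(\cos\tfrac\alpha2,\sin\tfrac\alpha2\big),\qquad d=0.$$
For large $R$ we have $Z(y)\le Z(0)^2$. The posterior mean lies in the convex cone of angles $[\alpha,\pi/2]$, so $|h(y)|\ge R\sin(\alpha/2)$. Hence $|h(y)-h(0)|\ge10\,\omega(R)R$ for large $R$.

**Case (b).** Start from $\lambda=\delta_1$. All atoms will be positive. Let $B$ be the largest current atom. The event $X\ge y/2$ requires at least $y/(2B)$ jumps, so the Poisson tail bound gives, for large $y$,
$$Z(y)\le P(X\ge y/2)+e^{-y^2/8}\le e^{-y\log y/(3B)}.$$
Take $d=-\sqrt{y\log y/(4B)}$. For large $y$,
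$$Z(d)^2\ge P(X=0)^2e^{-d^2}\ge Z(y).$$
Since $X\ge0$, (2) gives $h(d)\ge|d|$. Hence $h(d)-h(y)\ge10\,\omega(y)\sqrt{y\log y}$ for large $y$.

**Case (c).** Start from $\lambda=\delta_{-1}+\delta_1$. Only positive atoms will be added, so at every stage $X\ge-N$, with $N$ Poisson of mean 1. Put $n=y^{1/3}$. For large $y$,
$$Z(-n)\le P(N\ge n/2)+e^{-n^2/8}\le e^{-(n\log n)/3}.$$
By the mean value theorem, some $d\in(-n,0)$ satisfies
$$h(d)=\frac{\log Z(0)-\log Z(-n)}n\ge\frac{\log n}4=\frac{\log y}{12}.$$
Also $Z(d)^2\ge P(X=0)^2e^{-y^{2/3}}\ge Z(y)$ for large $y$. So Lemma 8 applies, with $h(d)-h(y)\ge\frac1{12}\log y$. The final Lévy measure is two-sided.

In each case, (16) gives the stated lower bound. ∎

## References

1. B. Hosseini, *Well-posed Bayesian inverse problems with infinitely divisible and heavy-tailed prior measures*, SIAM/ASA J. Uncertain. Quantif. 5 (2017). arXiv:1609.07532.
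2. A. M. Stuart, *Inverse problems: a Bayesian perspective*, Acta Numerica 19 (2010).
3. T. J. Sullivan, *Well-posed Bayesian inverse problems and heavy-tailed stable quasi-Banach space priors*, Inverse Probl. Imaging 11 (2017). arXiv:1605.05898.
4. J. Latz, *On the well-posedness of Bayesian inverse problems*, SIAM/ASA J. Uncertain. Quantif. 8 (2020). arXiv:1902.10257.
5. B. Sprungk, *On the local Lipschitz stability of Bayesian inverse problems*, Inverse Problems 36 (2020). arXiv:1906.07120.
6. N. Cvetković and H. C. Lie, *Upper and lower bounds for local Lipschitz stability of Bayesian posteriors*. arXiv:2505.23541.
7. E. Dolera and E. Mainini, *Lipschitz continuity of probability kernels in the optimal transport framework*. arXiv:2010.08380.
8. W. Jiang and C.-H. Zhang, *General maximum likelihood empirical Bayes estimation of normal means*, Ann. Statist. 37 (2009).
9. G. Brigati and F. Pedrotti, *Heat flow, log-concavity, and Lipschitz transport maps*. arXiv:2404.15205.
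10. I. M. Johnstone and B. W. Silverman, *Needles and straw in haystacks: empirical Bayes estimates of possibly sparse sequences*, Ann. Statist. 32 (2004).
11. C.-G. Esseen, *On the concentration function of a sum of independent random variables*, Z. Wahrscheinlichkeitstheorie verw. Geb. 9 (1968).
12. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
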